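\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\phi}{\varphi}
\newcommand{\se}{\sigma_e}
\newcommand{\HS}{{\rm HS}}
\newcommand{\pe}{\phi_{\rm eff}}

\begin{document}

\title{Scaling of the glassy dynamics of soft repulsive particles:
exact hard sphere mapping and its universal correction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the equilibrium dynamics of soft repulsive spheres approaches that of hard spheres. For any finite number of Brownian particles, and without closure or mode-coupling approximations, we prove that time correlation functions equal those of hard spheres with the Barker-Henderson diameter, plus a term $\kappa K(t)$, up to $o(\kappa)$. Here $\kappa$ is the variance of a diameter distribution defined by the potential, proportional to $T$ for harmonic spheres, and $K(t)$ is the same for all potentials. No change of diameter can remove this term for all observables. The mapping gives the value $0.719$ for a constant of the mode-coupling scaling function previously fitted to $0.72$. In infinite dimensions we obtain the glass line and the critical exponent explicitly to order $\kappa$, and show that the Andersen-Weeks-Chandler mapping underestimates the transition density for every soft repulsive potential.
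\end{abstract}

\maketitle

\section{Introduction}

Brownian hard spheres form a glass when compressed~\cite{pusey}. When the repulsion is soft, temperature becomes a second control parameter and the hard sphere transition becomes the end point of a glass line. The simplest model of this situation uses the harmonic repulsion~\cite{durian}
\be
V(r)=\epsilon\,(1-r/\sigma)^2\,\theta(\sigma-r).
\label{pair}
\ee
We measure the temperature $T$ in units of $\epsilon$ and write $\phi=\pi\rho\sigma^3/6$, with $\rho$ the number density.

Berthier, Flenner, Jacquin and Szamel~\cite{bfjs} solved the mode-coupling theory (MCT) of this model numerically, with the hyper-netted chain (HNC) structure factor as input. Near the hard sphere transition at $\phi_c$, their relaxation times follow
\be
\tau_\alpha\propto|\phi_c-\phi|^{-\gamma^\HS}
\Big(\frac1x\mp a\Big)^{-\gamma^\HS},\quad
x=\frac{|\phi_c-\phi|}{\sqrt T},
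\label{old}
\ee
with the upper sign for $\phi>\phi_c$ and a fitted constant $a\approx0.72$. They explained this by the ansatz that soft spheres relax like hard spheres at a volume fraction $\pe\approx\phi-c\sqrt T$.

For static properties, effective diameters rest on the expansions of Rowlinson, of Barker and Henderson (BH)~\cite{bh}, and of Andersen, Weeks and Chandler (AWC)~\cite{awc}. For the dynamics of dense fluids they rest on simulations and approximate theories. The AWC diameter collapses Brownian~\cite{guevara} and Newtonian~\cite{schmiedeberg} data fairly well. Other analyses use an empirical power of $T$~\cite{witten}, or the BH term followed by a fitted correction close to $T^{0.7}$~\cite{adhikari}. In infinite dimensions, where the dynamics is solvable~\cite{mkz,book}, the glass line of harmonic spheres has been computed numerically~\cite{biroli,scalliet}, and so has the exponent $\gamma$ at a given softness~\cite{manacorda}. To our knowledge, it has not been established to which order the mapping holds for the true many-body dynamics, nor what replaces it at the next order. Our aim is to answer these two questions.

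In Sec.~\ref{theory} we prove a second order expansion of time correlation functions around hard spheres. Section~\ref{scaling} applies it to the relaxation time and refines Eq.~(\ref{old}). In Sec.~\ref{phase} we obtain the glass line and the critical exponent in infinite dimensions. Section~\ref{hetero} deals with dynamic heterogeneity, and Sec.~\ref{discussion} with the scope of the results.

\section{Theoretical approach}
\label{theory}

We first write soft spheres as an average over hard spheres with random pair diameters. We then expand the dynamics in the fluctuations of these diameters. This requires two estimates, which are proved in the last subsection.

A related average over displaced boundaries underlies the diffuse domain method of numerical analysis. There, errors of second order in the interface width are known for smooth domains and symmetric profiles~\cite{lervag,burger}. Here the profile is skewed, the domain has corners where many contacts meet, and we need the coefficient of the second order term.

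\subsection{Random diameters and static behaviour}

Let $V(r)$ be continuous and decrease to zero. The Boltzmann factor $Y(r)=e^{-\beta V(r)}$ then increases to one, so it is the cumulative distribution of a random diameter ${\cal D}\ge0$. We denote averages over diameters by an overline, and define
\begin{align}
\se&=\overline{\cal D}=\int_0^\infty dr\,[1-Y(r)],\nonumber\\
\kappa&=\overline{({\cal D}-\se)^2}=2\int_0^\infty dr\,r[1-Y(r)]-\se^2 .
\label{moments}
\end{align}
The mean $\se$ is the BH diameter, and we set $\pe=\pi\rho\se^3/6$. By the hard sphere limit we mean
\be
\kappa\to0,\qquad \se\ \text{fixed},\qquad
\overline{({\cal D}-\se)^4}=O(\kappa^2).
\label{limit}
\ee
For harmonic spheres ${\cal D}=\sigma\max(0,1-\sqrt{TE})$, where $E$ is exponentially distributed with unit mean. Up to exponentially small terms,
\be
\se=\sigma\Big(1-\frac{\sqrt{\pi T}}2\Big),\qquad
\kappa=\sigma^2\Big(1-\frac\pi4\Big)T .
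\label{harm}
\ee
Hertzian spheres at low temperature and steep inverse power laws also satisfy Eq.~(\ref{limit}).

For a bounded function $F$ that is differentiable at $\se$,
\begin{align}
\int dr\,[Y(r)-\theta(r-\se)]F(r)&=-\overline{\int_{\se}^{\cal D}dr\,F(r)}\nonumber\\
&=-\frac\kappa2F'(\se)+o(\kappa).
\label{blip}
\end{align}
This relation is the basis of the static expansions~\cite{bh,awc}. It does not settle the dynamic problem, because the evolution operator contains the force, which diverges in the limit~(\ref{limit}).

\subsection{Smoluchowski equation and dynamic behaviour}

Consider $N\ge2$ Brownian particles in a periodic cube of side $L>3\se$, with unit bare diffusion coefficient. A configuration $X$ is a point of a $3N$-dimensional torus $\mathbb T$. The indices $i,j,k$ label \emph{pairs} of particles, and $r_i$ is the minimum image distance in pair $i$. We give each pair an independent diameter $\se+\xi_i$, distributed as ${\cal D}$, and define
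\be
\Omega_\xi=\{X:\ r_i>\se+\xi_i\ \text{for all }i\},\qquad \Omega=\Omega_0 .
\ee
The Boltzmann weight $w=\prod_iY(r_i)$ is then exactly the average of the indicator function of $\Omega_\xi$:
\be
\int_{\mathbb T} w\,F=\overline{\int_{\Omega_\xi}F},\qquad
\overline{\xi_i}=0,\quad\overline{\xi_i\xi_j}=\kappa\delta_{ij}.
\label{mixture}
\ee
The equilibrium autocorrelation of a smooth real observable $A(X)$ is $C(t)=\langle Ae^{-tH}A\rangle$, where $H=-w^{-1}\nabla\cdot w\nabla$ is defined by the quadratic form $\int w|\nabla v|^2$. For hard spheres the measure is uniform on $\Omega$, which we assume is not empty, and $H$ becomes $H_0=-\nabla^2$ with reflecting boundary conditions.

We call $\se$ exceptional if some hard sphere configuration is locked, in the sense that no displacement opens all of its contacts at first order. We show below that for given $N$ and $L$ only finitely many diameters are exceptional. Our main result is that, for any other diameter and any $t\ge0$,
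\be
C(t)=C^\HS(t;\pe)+\kappa\,K(t;\pe)+o(\kappa),
\label{main}
\ee
\emph{where $K$ does not depend on the potential}. The expansion is uniform on compact intervals of positive times, where $K$ is continuous. The density need not be small.

The proof uses two estimates. We write ${\sf H}^n$ for the space of functions with $n$ square integrable derivatives, and $\lesssim$ for inequalities up to constants independent of $\xi$, $\kappa$ and the functions involved. Let $u,f\in{\sf H}^2(\mathbb T)$ satisfy $H_0u=f$ in $\Omega$, that is,
\be
\int_\Omega(\nabla u\cdot\nabla v-fv)=0\quad\text{for all }v\in{\sf H}^1(\Omega),
\label{neumann}
\ee
and let ${\cal N}=\|u\|_{{\sf H}^2}+\|f\|_{{\sf H}^2}$. The first estimate is
\be
\int_{\Omega_\xi}|\nabla u|^2=P(\xi)+o(|\xi|^2).
\label{E1}
\ee
Here $P$ is a polynomial of degree two with coefficients $\lesssim{\cal N}^2$, and the remainder is $\lesssim{\cal N}^2|\xi|^2$ for all $\xi$. The same statement holds for $\int_{\Omega_\xi}h^2$, with any $h\in{\sf H}^2(\mathbb T)$ and ${\cal N}=\|h\|_{{\sf H}^2}$. The second estimate is
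\be
\Big|\int w\,(\nabla u\cdot\nabla v-fv)\Big|\le e_\kappa\sqrt\kappa\,\|v\|_w
\label{E2}
\ee
for all smooth $v$, where $\|v\|_w^2=\int w(|v|^2+|\nabla v|^2)$. The number $e_\kappa\lesssim{\cal N}$ is independent of $v$ and vanishes as $\kappa\to0$.

We now deduce Eq.~(\ref{main}). Take the Laplace variable on the contour $s=1+re^{\pm3i\pi/4}$, $r\ge0$. On this contour $(1+\omega)/|s+\omega|$ is bounded uniformly in $\omega\ge0$. Let $u_s=(s+H_0)^{-1}A$ be the hard sphere solution. Since $(1+H_0)u_s$ is bounded in $L^2$, the regularity result proved below shows that $u_s$ has an extension bounded in ${\sf H}^2(\mathbb T)$. Its real and imaginary parts obey Eq.~(\ref{neumann}), with $f$ given by those of $A-su_s$, so that ${\cal N}=O(|s|)$.

We use $u_s$ as a trial function for the soft solution $v_s=(s+H)^{-1}A$. The residual is
\be
\ell(v)=\int w\,[(A-su_s)v-\nabla u_s\cdot\nabla v],
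\ee
and completing the square gives the identity
\be
\int wAv_s=\int w\,[2Au_s-su_s^2-(\nabla u_s)^2]+\ell(v_s-u_s).
\label{square}
\ee
Because $v_s-u_s=(s+H)^{-1}\ell$, the spectral theorem and Eq.~(\ref{E2}) give $\|v_s-u_s\|_w\lesssim e_\kappa\sqrt\kappa$. The last term of Eq.~(\ref{square}) is therefore $\lesssim e_\kappa^2\kappa=o(\kappa)$.

The remaining term involves only hard sphere functions. Define
\be
{\cal L}_s=2Au_s-su_s^2-(\nabla u_s)^2-\hat C^\HS(s),
\ee
where the hat denotes a Laplace transform. The integral of ${\cal L}_s$ over $\Omega$ vanishes, and Eq.~(\ref{square}) becomes
\be
[\hat C(s)-\hat C^\HS(s)]\int w=\overline{\int_{\Omega_\xi}{\cal L}_s}+o(\kappa).
\ee
We expand the right hand side with Eq.~(\ref{E1}), writing products as differences of squares. By Eq.~(\ref{mixture}) only the terms in $\xi_i^2$ survive the average. The fourth moment condition makes the averaged remainder $o(\kappa)$. Since $\int w\to|\Omega|$, we obtain $\hat C=\hat C^\HS+\kappa\hat K+o(\kappa)$, with
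\be
\hat K(s)=\frac1{2|\Omega|}\sum_i\frac{\partial^2}{\partial\xi_i^2}
\int_{\Omega_\xi}{\cal L}_s\,\Big|_{\xi=0}.
\label{K}
\ee
The derivatives act on the Taylor polynomial, at fixed ${\cal L}_s$. The potential has disappeared from this expression.

The same bounds give $|\hat C-\hat C^\HS|/\kappa=O(|s|^2)$, uniformly in $\kappa$. As $e^{st}$ decays exponentially along the contour, dominated convergence in the inverse Laplace transform proves Eq.~(\ref{main}) for $t>0$. The case $t=0$ follows from Eq.~(\ref{E1}) with $h=A$ and $h=1$.

\subsection{Deformations of configuration space}

It remains to prove Eqs.~(\ref{E1}) and (\ref{E2}). The difficulty is that in a dense cluster the contacts cannot be moved independently, so there is in general no smooth map of $\Omega$ onto $\Omega_\xi$. We shall instead enclose $\Omega_\xi$ between two smooth deformations of $\Omega$.

We set $\se=1$. Let the gap $g_i$ be a smooth nondecreasing function of $r_i$, equal to $r_i-1$ for $|r_i-1|\le0.3$ and constant on each side for $|r_i-1|\ge0.4$.

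\emph{Exceptional diameters.} By Gordan's alternative, a locked configuration carries forces $p_i\ge0$ on its contacts, with $\sum p_i=1$ and $\sum p_i\nabla r_i=0$ (see also Ref.~\cite{bbk}). Then $(X,p)$ is a critical point of $\sum p_ir_i$ under the constraint $\sum p_i=1$, and the critical value is the diameter. A smooth semi-algebraic function has finitely many critical values, and there are finitely many contact sets. Hence there are finitely many exceptional diameters.

For any other diameter, a partition of unity joins the local opening displacements into a smooth vector field $Z_*$ such that, for some $\delta>0$,
\be
Z_*\cdot\nabla g_i\ge1\quad\text{if }|g_i|\le\delta\text{ and }\min_jg_j\ge-\delta .
\label{open}
\ee
Locally $\Omega$ lies above finitely many smooth graphs transverse to $Z_*$. Its boundary is thus Lipschitz, and there is a bounded extension from ${\sf H}^2(\Omega)$ to ${\sf H}^2(\mathbb T)$~\cite{stein}.

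\emph{Regularity.} We next show that $\|u\|_{{\sf H}^2(\Omega)}\lesssim\|(1+H_0)u\|_{L^2}$, by adapting the classical argument for convex domains~\cite{grisvard}. Let $G_n=-n^{-1}\ln\sum_ie^{-ng_i}$. The domains $\{G_n>0\}$ increase to $\Omega$. The Hessian $\nabla\nabla G_n$ is bounded from above uniformly in $n$. For large $n$, Eq.~(\ref{open}) gives $Z_*\cdot\nabla G_n\ge1/2$ on the boundary, which is therefore smooth. On these domains a function with zero normal derivative obeys
\begin{align}
\int|\nabla\nabla u|^2&=\int(\nabla^2u)^2+
\oint\frac{\nabla u\cdot(\nabla\nabla G_n)\nabla u}{|\nabla G_n|},\nonumber\\
\oint|\nabla u|^2&\lesssim\int\big(|\nabla u|^2+|\nabla u||\nabla\nabla u|\big).
\end{align}
The first line is Reilly's identity, and the second is the divergence theorem applied to $Z_*|\nabla u|^2$. Together with the energy bound on $\|u\|_{{\sf H}^1}$, they bound the solution of $(1-\nabla^2)u=F$ in ${\sf H}^2$ by $\|F\|_{L^2}$, uniformly in $n$. The bound passes to the weak limit, which is the solution in $\Omega$.

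\emph{Moving one contact.} We measure the distance to triple contacts by a function $R(X)$, defined by
\be
R^{-2}=1+\sum_{i<j<k}(g_i^2+g_j^2+g_k^2)^{-1}.
\ee
Three contacts form either a forest or an equilateral triangle, so their gradients are linearly independent. Using the three gaps as local coordinates, the three-dimensional Hardy inequality gives
\be
\|h/R\|_{L^2}\lesssim\|h\|_{{\sf H}^1}.
\label{hardy}
\ee

Let $0\le\zeta\le1$ be a smooth cutoff, equal to one on $[-1,1]$ and to zero outside $[-2,2]$, and set $\zeta_i=\zeta(8g_i/R)$. By the definition of $R$, at most two of the $\zeta_i$ are nonzero at any point. Define a matrix by $\Gamma_{ii}=2$ and $\Gamma_{ij}=\zeta_i\zeta_j\nabla g_i\cdot\nabla g_j$ for $i\ne j$. Near contact $|\nabla g_i|^2=2$ and $|\nabla g_i\cdot\nabla g_j|\le1$, so the eigenvalues of $\Gamma$ are at least one. The fields $Z_i=\sum_j(\Gamma^{-1})_{ij}\zeta_j\nabla g_j$ satisfy
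\be
Z_i\cdot\nabla g_j=\delta_{ij}\quad\text{if }|g_j|\le R/8,
\label{dual}
\ee
and their $n$th derivatives are $\lesssim R^{-n}$.

\emph{Inner and outer deformations.} For small $\xi$, let $Z=\sum_i\xi_iZ_i$ and $\psi=\zeta(R/(16|\xi|))$. Let $\Phi^\pm$ be the time-one flows of the smooth fields
\be
W^\pm=(1-\psi)Z\mp\psi|\xi|Z_* .
\ee
Suppose that $|g_i|\le2|\xi|$ and that all gaps exceed $-\delta$. Equation~(\ref{dual}) then applies wherever $\psi<1$, and with Eq.~(\ref{open}) it gives $W^+\cdot\nabla g_i\le\xi_i\le W^-\cdot\nabla g_i$. The quantities $g_i-t\xi_i$ therefore stay positive along the forward flow of $W^-$, and along the backward flow of $W^+$. Hence
\be
\Phi^-(\Omega)\subset\Omega_\xi\subset\Phi^+(\Omega).
\label{sandwich}
\ee

We now drop the sign. The $n$th derivatives of $W$ are $\lesssim|\xi|(R+|\xi|)^{-n}$, and $R+|\xi|$ changes by a bounded factor along a trajectory. The flows and their inverses are thus uniformly Lipschitz. Where $R\gg|\xi|$, both coincide with the flow of $Z$. Let $B$ be any of $\nabla\Phi$, $J=\det\nabla\Phi$ and $M=J(\nabla\Phi)^{-1}(\nabla\Phi)^{-\sf T}$, and let $\varrho=|\xi|/R$. Taylor's formula for small $\varrho$, and the boundedness of $B$ elsewhere, give
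\begin{align}
&|B-1|\lesssim\min(1,\varrho),\qquad|B_n|\lesssim\varrho^n,\nonumber\\
&|B-1-B_1-B_2|\lesssim\varrho^2\min(1,\varrho).
\label{coeff}
\end{align}
Here $B_n$ is a homogeneous polynomial of degree $n$ in $\xi$, the same for both signs.

We also need the change $\delta h=h\circ\Phi-h$ of a function $h\in{\sf H}^2$:
\begin{align}
\delta h&=Z\cdot\nabla h+o(|\xi|)&&\text{in }{\sf H}^1,\nonumber\\
\delta h&=Z\cdot\nabla h+\tfrac12(Z\cdot\nabla)^2h+o(|\xi|^2)&&\text{in }L^2 .
\label{comp}
\end{align}
To see this, use the chain rule, Taylor's formula along the flow, and $|W-Z|\lesssim|\xi|^2/R$. They bound the two remainders by $|\xi|$ and $|\xi|^2$, respectively, times $\|\nabla\nabla h\|_{L^2}+\|\nabla h/R\|_{L^2}$. By Eq.~(\ref{hardy}) this factor is $\lesssim\|h\|_{{\sf H}^2}$. For smooth $h$, Eq.~(\ref{comp}) holds by dominated convergence, since $1/R\in L^2$. The uniform bound extends it to all of ${\sf H}^2$ by density.

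\emph{First estimate.} Changing variables, and using Eq.~(\ref{neumann}) with $v=\delta u$, we find
\begin{align}
\int_{\Phi(\Omega)}|\nabla u|^2=\int_\Omega\big[&\nabla u\cdot M\nabla u+2\nabla u\cdot(M-1)\nabla\delta u\nonumber\\
&+2f\,\delta u+\nabla\delta u\cdot M\nabla\delta u\big].
\end{align}
The reflecting boundary condition has removed the only term that would require three derivatives of $u$. By Eqs.~(\ref{hardy}), (\ref{coeff}), (\ref{comp}) and dominated convergence, each of the four terms is a polynomial of degree two in $\xi$ plus $o(|\xi|^2)$, with the bounds stated after Eq.~(\ref{E1}). The polynomial is the same for $\Phi^+$ and $\Phi^-$. As the integrand $|\nabla u|^2$ is nonnegative, Eq.~(\ref{sandwich}) proves Eq.~(\ref{E1}). The same reasoning applies to $\int_{\Phi(\Omega)}h^2=\int_\Omega J(h+\delta h)^2$. When $\xi$ is not small the bound on the remainder is trivial. We have also shown that
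\be
\int_{\Phi^+(\Omega)\setminus\Phi^-(\Omega)}(|\nabla u|^2+f^2)=o(|\xi|^2).
\label{sliver}
\ee

\emph{Second estimate.} Let $I_\xi=\int_{\Omega_\xi}(\nabla u\cdot\nabla v-fv)$, and let $\|v\|_\xi$ be the norm of ${\sf H}^1(\Omega_\xi)$. By Eq.~(\ref{sliver}), replacing $\Omega_\xi$ with $\Phi^-(\Omega)$ changes $I_\xi$ by $o(|\xi|)\|v\|_\xi$. We then change variables, set $\tilde v=v\circ\Phi^-$, and subtract Eq.~(\ref{neumann}) written for $\tilde v$. This gives
\be
\int_\Omega\big\{[(M-1)\nabla u+M\nabla\delta u]\cdot\nabla\tilde v-[(J-1)f+J\delta f]\tilde v\big\}.
\ee
In $L^2$, each square bracket is linear in $\xi$ up to $o(|\xi|)$, and $\|\tilde v\|_{{\sf H}^1(\Omega)}\lesssim\|v\|_\xi$. In particular $|I_\xi|\lesssim{\cal N}|\xi|\,\|v\|_\xi$, a bound which is trivial when $\xi$ is not small.

Now fix $\nu>0$. We approximate the coefficients of the linear terms, within $\nu$ in $L^2$, by smooth functions with compact support in $\Omega$. On this support $\Phi^-$ tends smoothly to the identity, so changing variables back replaces $\tilde v$ by $v$ at a cost $O(|\xi|^2)\|v\|_\xi$. Thus
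\be
\Big|I_\xi-\sum_i\xi_i\ell_i(v)\Big|\lesssim[\nu+o(1)]\,|\xi|\,\|v\|_\xi ,
\ee
where the functionals $\ell_i$ do not depend on $\xi$. The linear term averages to zero. Values of $|\xi|$ above a fixed threshold have probability $O(\kappa^2)$ and contribute $O(\kappa)\|v\|_w$. Since $\overline{\|v\|_\xi^2}=\|v\|_w^2$ and $\nu$ is arbitrary, the Cauchy-Schwarz inequality gives Eq.~(\ref{E2}). This completes the proof of Eq.~(\ref{main}).

\section{Dynamic scaling at equilibrium}
\label{scaling}

The intermediate scattering function is a sum of two autocorrelation functions, so it obeys Eq.~(\ref{main}). We define $\tau_\alpha$ as the time at which it has decayed by a factor $e$, and from now on take $\se$ as the unit of length. The hard sphere correlator is a positive sum of exponentials, so its slope at $\tau_\alpha^\HS$ is strictly negative. Whenever this time is finite, we obtain
\be
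\tau_\alpha=\tau_\alpha^\HS(\pe)\,[1+\kappa\,k(\pe)+o(\kappa)],
\label{tau}
\ee
with $k$ independent of the potential. For harmonic spheres
\be
\pe=\phi\,\big(1-\sqrt{\pi T}/2\big)^3 .
\label{phieff}
\ee
This proves the ansatz of Ref.~\cite{bfjs} for the exact dynamics of a finite system, activated processes included. It also shows that the next correction is of order $T$, with no power in between. Moreover, two potentials with the same $\se$ and $\kappa$ have the same dynamics up to $o(\kappa)$, whatever their shapes.

One may ask whether a better diameter, such as the AWC one, removes the term in $\kappa$. The dilute fluid shows that no diameter can do so for all observables. To first order in density the long-time self-diffusion coefficient follows from the two-body Smoluchowski equation~\cite{hanna}. In variational form,
\be
D_s=1+\frac\rho2\min_v\int d{\bf r}\,\big[Y|\nabla v|^2-2v\,Y'\cos\vartheta\big],
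\label{dilute}
\ee
where $\vartheta$ is the polar angle and we take $V$ of finite range. The hard sphere minimizer is $\cos\vartheta/(2r^2)$. Used as a trial function, and cut off smoothly near the origin, it gives the value $(2\pi/3)({\cal D}^{-3}-2)$ for a diameter ${\cal D}$ near one.

The residual is the average of $(1-{\cal D}^{-3})\oint_{r={\cal D}}v\cos\vartheta$. The first factor has size $\kappa^{1/2}$ and mean $O(\kappa)$. The second varies by $O(\kappa^{1/4})(\int Y|\nabla v|^2)^{1/2}$ across the layer of width $\kappa^{1/2}$. As in Eq.~(\ref{square}) the error is quadratic in the residual, hence $O(\kappa^{3/2})$. Expanding the trial value, and the second virial coefficient $2\pi\overline{{\cal D}^3}/3$, gives
\be
D_s\simeq1-2\pe(1-6\kappa),\qquad
\frac{2\pi}3\overline{{\cal D}^3}\simeq\frac{2\pi}3(1+3\kappa).
\label{opposite}
\ee
Diffusion thus requires the diameter $1-2\kappa$, while thermodynamics requires $1+\kappa$, which is the AWC value. The static refinement of the BH diameter has the wrong sign for diffusion.

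We now return to the setting of Ref.~\cite{bfjs}, where the transition is sharp. This part is an ordinary perturbative calculation, which assumes that the hard sphere HNC solution and the MCT singularity are nondegenerate. The potential enters the HNC equations only through $g(r)=Y(r)y(r)$, where $y$ is the cavity function. The hard sphere solution therefore solves the soft equations up to a source $[Y-\theta(r-1)]y^\HS$. By Eq.~(\ref{blip}), its Fourier transform is
\be
-2\pi\kappa\,\partial_r\big[r\,y^\HS(r)\sin(qr)/q\big]_{r=1}+o(\kappa).
\ee
Linearizing, the structure factor differs from that of hard spheres at $\pe$ by $\kappa$ times a function independent of the potential.

Near a generic MCT singularity $\tau_\alpha$ diverges as a power law whose location, exponent and amplitude vary smoothly with the structure factor~\cite{gotze}. Hence
\be
\tau_\alpha\simeq\frac{\tau_0(1+b_0\kappa)}
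{[\phi_c(1+b_1\kappa)-\pe]^{\gamma^\HS+b_2\kappa}},
\label{mct}
\ee
where the numbers $b_0$, $b_1$, $b_2$ are common to all potentials. Letting $T\to0$ at fixed $x$ and using Eq.~(\ref{phieff}), we recover Eq.~(\ref{old}), with
\be
a=\frac2{3\sqrt\pi\,\phi_c}=0.719
\label{a}
\ee
for the value $\phi_c=0.52315$ of Ref.~\cite{bfjs}. This agrees with the fitted $a\approx0.72$. The glass line starts as $T_c=a^2(\phi-\phi_c)^2$. Along this line, $\gamma-\gamma^\HS$ is of order $(\phi-\phi_c)^2$ and has no linear term.

\section{Phase diagram}
\label{phase}

The analogues of $b_1$ and $b_2$ can be calculated when the dimension $d$ tends to infinity. In this limit a transition of mode-coupling type is obtained in the thermodynamic limit, with no closure or factorization~\cite{mkz,book}. We start from the standard equations of that theory, and do not include the hopping effects considered in Ref.~\cite{ikeda}.

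Let $\hat\phi=2^d\phi/d$, let $h=d(r/\sigma-1)$ be the scaled gap, and let $\eta=d({\cal D}/\sigma-1)$, with mean $m$ and variance $\hat\kappa$. For harmonic spheres $\beta V=h^2\theta(-h)/\hat T$ with $\hat T=d^2T$, so that $m=-(\pi\hat T)^{1/2}/2$ and $\hat\kappa=(1-\pi/4)\hat T$. The Boltzmann factor smeared over a cage of size $\Delta$ is
\be
Q(\Delta,h)=\overline{\Theta\Big(\frac{h-\eta+\Delta/2}{\sqrt\Delta}\Big)},
\label{Q}
\ee
where $\Theta$ is the cumulative normal distribution. We write $f=\ln Q$, denote $h$ derivatives by primes, and set $[F]=\int dh\,e^hQF$. After an integration by parts, Eqs.~(11) and (12) of Ref.~\cite{scalliet} give the transition density as
\be
\frac1{\hat\phi_d}=\max_\Delta{\cal F}(\Delta),\qquad
{\cal F}=\frac\Delta2[f'^2]=\frac\Delta2\int dh\,e^h\frac{Q'^2}Q .
\label{line}
\ee
Since $\partial_\Delta[f'^2]=-[f''^2]$, the maximum obeys $\Delta=[f'^2]/[f''^2]$. The exponent parameter, Eq.~(16) of Ref.~\cite{scalliet}, then reads
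\be
\lambda=\frac{\Delta[f'''^2]}{2[f''^2]+2\Delta[f''^3]} .
\label{lambda}
\ee
It fixes the divergence $\tau_\alpha\sim(\hat\phi_d-\hat\phi)^{-\gamma}$ through $\gamma=1/(2\tilde a)+1/(2\tilde b)$, where
\be
\lambda=\frac{\Gamma(1-\tilde a)^2}{\Gamma(1-2\tilde a)}=\frac{\Gamma(1+\tilde b)^2}{\Gamma(1+2\tilde b)} .
\ee
For hard spheres the maximum is unique and nondegenerate, with $\Delta^\HS=1.153$, $\hat\phi_d^\HS=4.8067$, $\lambda^\HS=0.707$ and $\gamma^\HS=2.338$~\cite{kpuz,book}.

We first derive a bound valid at any temperature. By Eq.~(\ref{Q}), $Q$ is the average of the shifted hard sphere function $Q_\eta=Q^\HS(\Delta,h-\eta)$. The Cauchy-Schwarz inequality gives $Q'^2/Q\le\overline{Q_\eta'^2/Q_\eta}$, which is the familiar convexity of Fisher information. The inequality is strict unless $\eta$ is constant, because $Q_\eta'/Q_\eta$ is strictly monotonic in $\eta$. Integrating against $e^h$, we find ${\cal F}<\overline{e^\eta}\,{\cal F}^\HS$, and thus
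\be
\hat\phi_d\int dh\,e^h\big(1-e^{-\beta V}\big)>\hat\phi_d^\HS .
\label{bound}
\ee
The integral is the reduced second virial coefficient. As the cavity function equals one when $d\to\infty$, the AWC mapping predicts equality in Eq.~(\ref{bound}). It therefore underestimates the transition density for every soft repulsive potential.

To expand around hard spheres, we write $\eta=m+\hat\kappa^{1/2}\eta_0$, where $\eta_0$ has a fixed distribution whose tails decay at least exponentially. The integrals in Eqs.~(\ref{line}) and (\ref{lambda}) are smooth in $\Delta$ and $\hat\kappa^{1/2}$. Indeed, their derivatives are integrals of $e^hQ$ times products of ratios of a derivative of $Q$ to $Q$. H\"older's inequality bounds these by convergent hard sphere integrals times moments $\overline{|\eta_0|^ne^\eta}$. The bound on ${\cal F}$ keeps its maximum near $\Delta^\HS$, so $\hat\phi_d$ and $\lambda$ are smooth too. Their Taylor coefficients up to order $\hat\kappa$ contain only the first two moments of $\eta_0$. With an error $O(\hat\kappa^{3/2})$, we may therefore take $\eta$ to be Gaussian.

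In that case the average in Eq.~(\ref{Q}) can be done exactly, giving $Q=Q^\HS(\Delta+\hat\kappa,h-m-\hat\kappa/2)$. The variance of the diameter adds to the cage size, and
\be
{\cal F}(\Delta)=e^{m+\hat\kappa/2}\frac\Delta{\Delta+\hat\kappa}{\cal F}^\HS(\Delta+\hat\kappa).
\ee
Taking the maximum, we obtain for a general potential
\be
\ln\frac{\hat\phi_d}{\hat\phi_d^\HS}=-m+\Big(\frac1{\Delta^\HS}-\frac12\Big)\hat\kappa+O(\hat\kappa^{3/2}).
\label{second}
\ee
The BH mapping keeps the term $-m$, and the AWC mapping adds $-\hat\kappa/2$. Both miss the larger term $\hat\kappa/\Delta^\HS$, which depends on the size of the cage. As in Eq.~(\ref{opposite}), the AWC correction has the wrong sign.

For harmonic spheres the right hand side of Eq.~(\ref{second}) is $0.8862\,\hat T^{1/2}+0.0788\,\hat T$. In terms of $\hat\varepsilon=2/\hat T$, the leading shift of $\hat\phi_d$ is $6.02/\hat\varepsilon^{1/2}$, close to the estimate $6.13/\hat\varepsilon^{1/2}$ quoted in Ref.~\cite{manacorda}. Table~\ref{compare} compares the three mappings with published numerical solutions. At $\hat T=0.2$ the error falls from $3.4\%$ (AWC) and $1.4\%$ (BH) to $0.2\%$.

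\begin{table}
\caption{\label{compare} Transition density $\hat\phi_d$ of harmonic spheres for $d\to\infty$. The last column gives published numerical values.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\hat T$&AWC&BH&Eq.~(\ref{second})&Published\\ \hline
0.2&7.00&7.14&7.26&7.2458~\cite{manacorda}\\
1.124&11.0&12.3&13.4&13~\cite{scalliet}
\end{tabular}
\end{ruledtabular}
\end{table}

We turn to the exponent. Let $p^2=\Delta+\hat\kappa$ and $U(z)=\Theta'(z)/\Theta(z)$, so that $U'=-U(z+U)$. Let $I_1,\dots,I_4$ be the integrals of $U^2$, $U'^2$, $-U'^3$ and $U''^2$ with the weight $e^{pz}\Theta(z)dz$. For Gaussian $\eta$, the maximum condition and Eq.~(\ref{lambda}) become
\be
\hat\kappa=p^2\Big(1-\frac{I_1}{I_2}\Big),\qquad
\lambda=\frac{I_1I_4}{2(I_2^2-I_1I_3)} .
\ee
Hard spheres correspond to $I_1=I_2$, at $p=1.074$. The derivative $z_n=d\ln I_n/dp$ is the mean of $z$ in the $n$th integrand. At the hard sphere point,
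\begin{align}
\frac{d\hat\kappa}{dp}&=p^2(z_2-z_1),\nonumber\\
\frac{d\ln\lambda}{dp}&=z_1+z_4-\frac{2I_2z_2-I_3(z_1+z_3)}{I_2-I_3}.
\label{slopes}
\end{align}

\begin{table}
\caption{\label{quad} Integrands of $I_1,\dots,I_4$ at the hard sphere point, with their sums and the means $z_n$.}
\begin{ruledtabular}
\begin{tabular}{rcccc}
$z$&$n=1$&$n=2$&$n=3$&$n=4$\\ \hline
$-3$&0.0006&0.0000&0.0000&0.0000\\
$-2$&0.0150&0.0021&0.0018&0.0000\\
$-1$&0.1261&0.0348&0.0278&0.0007\\
0&0.3183&0.2026&0.1290&0.0238\\
1&0.2037&0.3377&0.1251&0.2154\\
2&0.0256&0.1079&0.0123&0.2847\\
3&0.0005&0.0045&0.0001&0.0319\\
4&0.0000&0.0000&0.0000&0.0003\\ \hline
$I_n$&0.690&0.690&0.296&0.557\\
$z_n$&0.143&0.766&0.399&1.582
\end{tabular}
\end{ruledtabular}
\end{table}

The integrands are analytic with Gaussian tails, so the trapezoidal rule with unit step is accurate and can be carried out by hand (Table~\ref{quad}). As a check, it reproduces $I_1=I_2$, $\lambda^\HS=0.707$, and $\hat\phi_d^\HS=2e^{p^2/2}/(pI_1)=4.81$. The two slopes in Eq.~(\ref{slopes}) are $0.72$ and $-0.55$. With $d\gamma/d\lambda=4.1$, we find to order $\hat\kappa$
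\be
\lambda\simeq0.707-0.54\,\hat\kappa,\qquad\gamma\simeq2.338-2.2\,\hat\kappa .
\label{gamma}
\ee
A small softness thus lowers the exponent, at a rate that is the same for all potentials. For harmonic spheres $\gamma\simeq2.338-0.48\,\hat T$. At $\hat T=0.2$ this gives $2.24$, to be compared with the numerical value $2.258$~\cite{manacorda}.

\section{Dynamic heterogeneity}
\label{hetero}

In Ref.~\cite{bfjs} the four-point susceptibility was estimated from linear response and time-temperature superposition. Equation~(\ref{main}) applies directly to its definition at fixed $N$,
\be
\chi_4(t)=N[\langle f_q^2(t)\rangle-\langle f_q(t)\rangle^2].
\ee
Here $f_q(t)=\sum_{n=1,2}A_n(t)A_n(0)$, where $A_1$ and $A_2$ are the real and imaginary parts of the density mode $\rho_{\bf q}/\sqrt N$. The average $\langle f_q^2(t)\rangle$ is the sum of the autocorrelation functions of the smooth observables $A_nA_{n'}$. Hence
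\be
\chi_4(t)=\chi_4^\HS(t;\pe)+\kappa\,K_4(t;\pe)+o(\kappa),
\ee
with $K_4$ independent of the potential. By Eq.~(\ref{tau}), the same form holds for $\chi_4(\tau_\alpha)$. A plot of $\chi_4(\tau_\alpha)$ against $\tau_\alpha$ therefore approaches the hard sphere curve, as suggested in Ref.~\cite{bfjs}. In units of $\se$ the deviations are of order $T$, with no term in $\sqrt T$.

\section{Discussion}
\label{discussion}

Near the hard sphere limit, a repulsive potential affects Brownian dynamics through two numbers. The mean of the diameter distribution produces the scaling of Ref.~\cite{bfjs} and fixes its adjustable constant. The variance controls the first correction, which has the same form for all potentials and which static mappings do not capture.

The results do not all have the same status. Equation~(\ref{main}) and its consequences for $\tau_\alpha$ and $\chi_4$ are proved for Brownian dynamics at fixed $N$. We have not shown that the remainder is uniform in $N$, or as $\tau_\alpha$ diverges, and we have not treated Newtonian dynamics. The statements about a sharp transition rely either on perturbation theory within MCT, or on the published equations for $d\to\infty$. The coefficients $b_n$ of Eq.~(\ref{mct}) remain to be evaluated in three dimensions.

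Reference~\cite{bfjs} found that $\gamma$ decreases along the glass line, whereas fits to simulations give an increase~\cite{witten}. It left open whether the HNC closure or the mode-coupling approximation is responsible. Equation~(\ref{gamma}) uses neither, and it gives an initial decrease for every potential considered in Sec.~\ref{phase}. This suggests that the increase seen in simulations comes from processes beyond mean-field theory, which affect the power law fits.

Finally, Eq.~(\ref{tau}) can be tested without any fit. At a fixed $\pe$, Brownian relaxation times for harmonic, Hertzian and inverse power law particles, plotted against $\kappa$, should approach a single straight line whose intercept is the hard sphere value.

\end{document}
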